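\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\def\C{\mathbb C}\def\R{\mathbb R}\def\Q{\mathbb Q}\def\Z{\mathbb Z}\def\P{\mathbb P}
\def\oM{\overline{\mathcal M}}\def\RM{\R\overline{\mathcal M}}
\def\cD{\mathcal D}\def\cF{\mathcal F}\def\cI{\mathcal I}
\def\cS{\mathcal S}\def\cT{\mathcal T}\def\bE{\mathbf E}\def\fj{\mathfrak j}
\def\al{\alpha}\def\be{\beta}\def\de{\delta}\def\la{\lambda}\def\om{\omega}
\def\io{\iota}\def\vs{\varsigma}\def\prt{\partial}
\def\De{\Delta}\def\La{\Lambda}\def\Om{\Omega}\def\Th{\Theta}
\def\ov#1{\overline{#1}}\def\lr#1{\langle#1\rangle}\def\lra{\longrightarrow}

\begin{document}

\title{Integrable Hierarchies in Real Gromov-Witten Theory}
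\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We show that the all-genus real Gromov-Witten theory of every real-oriented symplectic manifold is governed by the Dubrovin-Zhang hierarchy of its complex theory, restricted to solutions with a reflection symmetry. The first derivatives of the real descendant potential are differential polynomials in the topological solution. This is a real analogue of the generalized Witten conjecture and requires no semi-simplicity. It follows from a new family of tautological relations on the moduli spaces of real curves.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{intro_sec}

Witten's conjecture~\cite{Wi}, proved by Kontsevich~\cite{Ko}, states that the intersection numbers on the moduli spaces of curves are governed by the KdV hierarchy. The Toda hierarchy plays the same role for the Gromov-Witten (or \textsf{GW-}) invariants of~$\P^1$; see \cite{OP,DZ2}. Dubrovin and Zhang~\cite{DZ1} proposed a general construction of such hierarchies. Its central difficulty is to show that the resulting equations are polynomial in the derivatives of the unknown functions. This was done in the semi-simple case in~\cite{BPS}. The general case was reduced to tautological relations in \cite{BS,BLS} and settled in~\cite{BSS}.

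Real GW-invariants of all genera were constructed by Georgieva and Zinger in~\cite{GZ1}. Their paper~\cite{GZ2} establishes axioms for these invariants and lists a connection with integrable systems among the intended applications. It also notes that an analogue of Witten's conjecture is missing even when the target is a Riemann surface. The only earlier result in this direction known to us is Guidoni's: the real GW-invariants of~$\P^1$ satisfy hierarchies of CKP and KdV types (see \cite[Section~1]{GZ2}, and~\cite{Gu} for the associated Hurwitz theory). The present paper provides the real counterpart of the Dubrovin-Zhang polynomiality theorem for every target.

Let $(X,\om,\phi)$ be a compact connected real symplectic manifold of dimension~$2n$ with $n$ odd. Let $(L,[\psi],\mathfrak s)$ be a real orientation on it, as in \cite[Definition~1.1]{GZ2}. We write $H\!=\!H^*(X;\Q)$ and denote by $H_{\pm}$ the eigenspaces of~$\phi^*$. Fix a basis $e_1\!=\!1,e_2,\ldots,e_N$ of homogeneous eigenvectors. For each $\al\!=\!(k,i)$ with $k\!\ge\!0$, let $t_{\al}$ be a variable of the same parity as~$e_i$. Set
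$$t=\sum t_{ki}e_iz^k, \qquad \prt_{\al}=\prt/\prt t_{\al},\qquad x=t_{01}.$$
An element $\mu z^k$ of $H[z]$ stands for the descendant insertion~$\tau_k(\mu)$. The complex and real descendant potentials are
\begin{equation}\label{F_e}\begin{split}
F&=\sum_{g,\ell,B}\frac{\la^{2g-2}}{\ell!}(-1)^{\lr{c_1(L),\phi_*B}}q^{B-\phi_*B}
\lr{t,\ldots,t}_{g,B}^{\om}\,,\\
\cF&=\sum_{g,\ell,B}\frac{\la^{g-1}}{\ell!}\,q^B\lr{t/2,\ldots,t/2}_{g,B}^{\om,\phi}\,,
\end{split}\end{equation}
with $\ell$ insertions in each bracket. Their coefficients lie in the Novikov ring~$\La$ of~$(X,\om)$. The first is the usual potential, with its Novikov variables specialized.

Define an involution on $H[z]$ by
$$\vs(\mu z^k)=-\phi^*\mu\,(-z)^k.$$
We call $\al\!=\!(k,i)$ \textsf{real} if $\vs$ fixes $e_iz^k$, and the fixed locus of~$\vs$ the \textsf{real phase space}. By the {\it Effectivity} property of~\cite{GZ2}, $\cF$ depends only on the variables $t_{\al}$ with $\al$~real.

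\begin{dfn}
A \textsf{local series} in jet variables $w_{ki}$, $k\!\ge\!0$, is a series $\sum_{g\ge0}\la^gP_g$ such that each $P_g\!\in\!\La[[w_{0i}]][w_{ki}\!:k\!\ge\!1]$ is homogeneous of degree~$g$ for the grading $\deg w_{ki}\!=\!k$.
\end{dfn}

Let $(\cdot,\cdot)$ be the Poincar\'e pairing and $\prt_{\mu}$ be the derivative in the direction of~$\mu z^0$. The \textsf{topological solution} $w$ and its jets are defined by
$$(w,\mu)=\la^2\prt_x\prt_{\mu}F, \qquad w_k\equiv\sum_iw_{ki}e_i=\prt_x^kw.$$
By~\cite{BSS}, each $\la^2\prt_{\al}\prt_{\be}F$ is a local series in these jets. Thus, $w$ solves commuting evolutionary equations $\prt_{\al}w\!=\!\prt_x\Om_{\al}(w)$, which form the \textsf{Dubrovin-Zhang hierarchy} of~$X$. On the real phase space, the jets $w_{\al}$ with $\al$ not real vanish. In other words, $w$ has the reflection symmetry $w(-x)\!=\!-\phi^*w(x)$. We call the remaining jets \textsf{real}.

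\begin{thm}\label{main_thm}
Let $(X,\om,\phi)$ be a compact connected real symplectic manifold of dimension~$2n$, with $n$ odd, endowed with a real orientation. For every real~$\al$, there is a unique local series $P_{\al}$ in the real jets such that
$$\la\,\prt_{\al}\cF=P_{\al}\big(w,\prt_xw,\prt_x^2w,\ldots\big)$$
on the real phase space.
\end{thm}

Up to a constant, $\cF$ is therefore obtained by solving the compatible system
$$\prt_{\al}w=\prt_x\Om_{\al}(w),\qquad \la\,\prt_{\al}\cF=P_{\al}(w)\big|_{x=0}\qquad(\al~\hbox{real})$$
with Witten's initial condition $w\!=\!x\!\cdot\!1$. As in the complex case, the content of the statement is the polynomiality. An arbitrary function on the real phase space is only a power series in infinitely many jets.

The variable $x$ is not a coordinate on the real phase space. In many cases, one of the real times can take its place. The real theory then has a hierarchy of its own, with half as many unknown functions as the complex one. Let
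$$Z=\exp\big(F/2+\cF\big),$$
viewed as a function on the real phase space. The term $F/2$ accounts for pairs of conjugate curves.

\begin{thm}\label{tau_thm}
Suppose in addition that $\xi\!\in\!H_-$ is a class of even degree and that the quantum multiplication by~$\xi$, as defined by~$F$ at $t\!=\!0$, is invertible over~$\La$. Let $\prt_y\!=\!\prt_{\xi}$ and
$$v_i=2\la^2\prt_y\prt_{0i}\log Z\qquad\hbox{for}\quad e_i\in H_-\,.$$
For all real $\al,\be$, the function $2\la^2\prt_{\al}\prt_{\be}\log Z$ is a local series $\Om^{\phi}_{\al\be}$ in the $y$-jets of these $N/2$ functions, with coefficients centered at $v|_{t,\la=0}$. The evolutionary equations
$$\prt_{\al}v_i=\prt_y\,\Om^{\phi}_{\al,(0,i)}\big(v,\prt_yv,\ldots\big)\qquad(\al~\hbox{real})$$
commute with each other, and $Z$ is a tau function of this hierarchy.
\end{thm}

Theorem~\ref{tau_thm} applies to all odd-dimensional projective spaces, with either standard involution and with $\xi$ the hyperplane class. For~$\P^1$, Theorem~\ref{main_thm} leads to a closed equation.

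\begin{crl}\label{P1_crl}
Let $X\!=\!\P^1$, with either standard involution, and $\xi$ be the point class. On the real phase space,
\begin{equation}\label{RToda_e}
\la\,\prt_y\cF=\pm\frac q2\exp\frac{F(x\!+\!\la)-2F(x)+F(x\!-\!\la)}{2},
\end{equation}
with the sign determined by the real orientation. In particular, $4(\prt_y\cF)^2\!=\!-\prt_y^2F$.
\end{crl}

Along with the divisor equation, \eqref{RToda_e} determines all real descendant invariants of~$\P^1$, stationary or not, from the complex ones. Its right-hand side solves the modified KdV equation. We expect its stationary specialization to overlap with Guidoni's results.

Theorem~\ref{main_thm} is deduced from Theorem~\ref{master_thm}, a real analogue of the \textsf{master relation} formulated in~\cite{BLS} and proved in~\cite{BSS}. The complex relation is a vanishing statement in degrees above roughly~$2g$; the real one holds in degrees above roughly~$g$. The proof in~\cite{BSS} is by virtual localization. Ours is an induction on the genus that takes the complex relation as an input. It is guided by the following observation. The anti-invariant part of the first cohomology of a smooth real curve has rank~$g$, and so its $(g\!+\!1)$-st exterior power vanishes. We realize the corresponding projector by a class supported on the boundary. By induction, this class annihilates the would-be relation. On the other hand, it acts on the relation as a nonzero scalar. The use of such a projector is modeled on the finite-dimensionality of the motive of a curve~\cite{Ki}. Its boundary expression comes from the vanishing of the $(g\!+\!1)$-st power of the theta divisor, a well-known source of tautological relations~\cite{CGJZ}.

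\begin{rmk}
The series $P_{\al}$ depend on the real GW-invariants of~$X$, just as the Dubrovin-Zhang hierarchy depends on the complex ones. We do not construct a Poisson bracket for the hierarchy of Theorem~\ref{tau_thm} and do not address the Virasoro constraints. Reductions of Dubrovin-Zhang hierarchies by finite groups of symmetries are studied in~\cite{LZZ}, and exchanges of space and time variables in~\cite{LWZ}. The involution~$\vs$ is not a symmetry of the cohomological field theory in the usual sense, as it negates the unit and the pairing.
\end{rmk}

Section~\ref{nota_sec} fixes our conventions. Section~\ref{C_sec} collects the facts we need from the complex theory. We state the real master relation in Section~\ref{master_subs} and deduce the above results from it in Sections~\ref{hier_subs} and~\ref{P1_subs}. The relation itself is proved in Section~\ref{pf_sec}.

\section{Notation and conventions}
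\label{nota_sec}

All cohomology is taken with rational coefficients. A map between compact smooth orbifolds is \textsf{oriented} if it comes with an identification of the orientation system of its domain with the pullback of that of its target. Poincar\'e Duality with twisted coefficients then gives a functorial pushforward which satisfies the projection formula; see \cite[Section~2]{GZ2}. The oriented maps below have even relative dimensions, and the tautological classes have even degrees. We use the excess intersection formula for clean intersections of immersions. A component whose excess bundle has odd rank contributes zero, since the twisted Euler class of such a bundle is 2-torsion.

The ring $\La$ consists of the sums $\sum c_Bq^B$ over $B\!\in\!H_2(X;\Z)$, with $c_B\!\in\!\Q$, that have finitely many nonzero terms below each bound on~$\om(B)$. Classes of odd degree in~$H$ are always multiplied by odd variables. All insertions are thus even, and the permutation signs in the splitting axioms disappear. Since $\phi$ reverses the orientation of~$X$,
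\begin{equation}\label{pair_e}(\phi^*\mu,\nu)=-(\mu,\phi^*\nu).\end{equation}
In particular, $H_+$ and $H_-$ are dual to each other and have dimension~$N/2$.

Marked points are indexed by a finite set $S\!=\!M\!\sqcup\!W$. The points in~$M$ are called \textsf{frozen}, and $m\!=\!|M|$. The points $i\!\in\!W$ are called \textsf{weighted} and carry formal variables~$a_i$. For a set~$I$ of weighted points, we denote by $a_I$ the tuple of their weights and by $A_I$ their sum. The \textsf{degree} of a polynomial in the weights with coefficients in cohomology is its total degree in the weights. Let $\bE\!=\!\sum a_i\prt/\prt a_i$.

A power series in infinitely many variables is an arbitrary formal sum of monomials. We use a second set of coordinates $u\!=\!\sum u_kz^k\!=\!\sum u_{ki}e_iz^k$ on~$H[z]$. The \textsf{order} of a monomial $\la^ju_{k_1i_1}\!\ldots u_{k_{\ell}i_{\ell}}$ is $k_1\!+\!\ldots\!+\!k_{\ell}\!-\!j$. A power series has order at most~$d$ if each of its monomials does.

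\section{Complex Gromov-Witten theory}
\label{C_sec}

\subsection{Moduli spaces}
\label{CMS_subs}

Let $\oM_{g,S}$ be the Deligne-Mumford moduli space, $\mathbb E$ be its Hodge bundle, and $\mathrm{DR}_g$ be the double ramification cycle. If $2h\!+\!|I|\!\ge\!2$, define
$$\de_h(a_I)=c_h(\mathbb E)\,\mathrm{DR}_h(a_I,-A_I)\in H^{4h}\big(\oM_{h,I\sqcup\{e\}}\big).$$
These classes have the following properties; see \cite{Ha,Bu,BDGR}.
\begin{enumerate}[label=$\C\arabic*$,leftmargin=*]

\item\label{Cpol_it} ({\it Polynomiality}): $\de_h$ is a homogeneous polynomial of degree~$2h$ whose coefficients are algebraic classes, and $\de_0\!=\!1$.

\item\label{Csplit_it} ({\it Splitting}): $\de_h(a_I)$ pulls back to zero on the divisor of non-separating nodes. If a node separates a curve of genus~$h'$ with marked points $J\!\subset\!I$ from~$e$, the pullback to the associated divisor is $\de_{h'}(a_J)\!\times\!\de_{h-h'}(a_{I-J},A_J)$.

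\item\label{Cforg_it} ({\it Forgetful Morphism}): if $\pi$ forgets a point of weight~$b$, then $\de_h(a_I,0)\!=\!\pi^*\de_h(a_I)$ and $\pi_*\de_h(a_I,b)$ is divisible by~$b^2$.
\end{enumerate}

A \textsf{star} for $(g,M,W)$ is a possibly empty set $\Gamma$ of \textsf{tails} $(h,I)$. The sets $I\!\subset\!W$ are nonempty and pairwise disjoint, and $2h\!+\!|I|\!\ge\!2$. The \textsf{root} of~$\Gamma$ has genus $g\!-\!\sum h$. It carries~$M$, the set $K$ of the remaining weighted points, and one point~$e'$ for each tail; it is required to be stable. Let $\io_{\Gamma}$ be the immersion attaching the point~$e$ of each tail to the corresponding point~$e'$ of the root. With $\psi$ and $\psi'$ denoting the cotangent classes at $e$ and~$e'$, the \textsf{contribution} of~$\Gamma$ is
\begin{equation}\label{contr_e}
\io_{\Gamma*}\bigg(\prod_{i\in K}\frac1{1\!-\!a_i\psi_i}\prod_{(h,I)\in\Gamma}\!\!\rho_h(a_I)\bigg),
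\quad\hbox{where}\quad
\rho_h(a_I)=\frac{-A_I\,\de_h(a_I)}{(1\!-\!A_I\psi')(1\!+\!A_I\psi)}\,.
\end{equation}
Let $\Xi^{\circ}_{g,M,W}$ be the sum of the contributions of all stars. Define
$$\Xi_{g,M,W}=\Xi^{\circ}_{g,M,W}\quad\hbox{if}~m\!\ge\!2,\qquad
\Xi_{g,\{e\},W}=\Xi^{\circ}_{g,\{e\},W}-\frac{\de_g(a_W)}{1\!+\!A_W\psi_e}\,.$$
The next statement is the master relation, with its unstable terms written out. It is trivial if $W$ is empty.

\begin{thm}[{\cite{BSS}}]\label{BSS_thm}
If $m\!\ge\!1$, then $\deg\Xi_{g,M,W}\le 2g\!-\!2\!+\!m$.
\end{thm}

In particular, $\Xi_{0,M,W}\!=\!0$ if $m\!=\!1$, and $\Xi_{0,M,W}\!=\!1$ if $m\!=\!2$.

We need one more relation. Let $c\!=\!(c_i)_{i\in S}$ be integers with sum zero. For a divisor~$D$ of separating nodes, let $c_D$ be the sum of the $c_i$ on one side of the node. On the locus of curves of compact type,
\begin{equation}\label{theta_e}
\bigg(\sum_{i\in S}c_i^2\psi_i-\sum_Dc_D^2\,D\bigg)^{\!g+1}=0
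\end{equation}
in the rational Chow ring. By Hain's formula~\cite{Ha}, the class in parentheses is twice the pullback of the normalized symmetric theta divisor by the Abel-Jacobi section. The $(g\!+\!1)$-st power of this divisor vanishes by~\cite{DM}; see also~\cite{CGJZ}.

\subsection{Potentials}
\label{Cpot_subs}

Let $\cI_{g,\ell}\!:H^{\otimes\ell}\!\lra\!H^*(\oM_{g,\ell})\!\otimes\!\La$ be the sum of the GW-classes of~$X$ over all degrees~$B$, weighted as in the first line of~\eqref{F_e}. These weights are multiplicative in~$B$, and so $\cI$ is a cohomological field theory with unit.

Conjugating the domain of a map and composing with~$\phi$ takes the degree~$B$ to~$-\phi_*B$. It multiplies the virtual class by $(-1)^{\ell+\lr{c_1(X),B}}$, because $n$ is odd. Since $c_1(X)\!=\!c_1(L)\!-\!\phi^*c_1(L)$, it follows that
\begin{equation}\label{sym_e}
\int\gamma\,\cI_{g,\ell}(-\phi^*\mu_1,\ldots,-\phi^*\mu_{\ell})
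=(-1)^k\!\int\gamma\,\cI_{g,\ell}(\mu_1,\ldots,\mu_{\ell})
\end{equation}
for every algebraic class $\gamma\!\in\!H^{2k}(\oM_{g,\ell})$. For the same reason, $F\!\circ\!\vs\!=\!F$. By~\eqref{pair_e}, the map $t\!\mapsto\!\sum w_kz^k$ then commutes with~$\vs$. This is the reflection symmetry noted in the introduction.

Let $\ov F$ be the \textsf{ancestor potential}, obtained by integrating $\psi$-classes against~$\cI$ over the spaces~$\oM_{g,\ell}$. Define $\ov w_k$ from~$\ov F$ as $w_k$ is defined from~$F$. By~\cite{KM},
\begin{equation}\label{KM_e}
F(t)=\ov F(\cS t)+\hbox{terms of degree at most 2 in}~t, \qquad w_k(t)=\ov w_k(\cS t).
\end{equation}
Here $\cS$ is the unitriangular automorphism of $H[z]\!\otimes\!\La$ given by
$$\big(\cS(\mu z^k),\nu\big)=(\mu,\nu)z^k+\sum_{j=0}^{k-1}\lr{\tau_j(\mu),\nu}_0\,z^{k-1-j},$$
with the genus~0 invariants weighted as in~\eqref{F_e}. It commutes with~$\vs$.

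Suppose $\Upsilon\!=\!\sum\Upsilon_{k_1\ldots k_{\ell}}a_1^{k_1}\!\ldots a_{\ell}^{k_{\ell}}$ is a polynomial with coefficients in the cohomology of a moduli space of curves. We write
$$\Upsilon\cdot\cI(u^{\ell},\ldots)=\sum\Upsilon_{k_1\ldots k_{\ell}}\,\cI(u_{k_1},\ldots,u_{k_{\ell}},\ldots).$$
A factor $1/(1\!-\!a_i\psi_i)$ thus produces the insertion~$u(\psi_i)$. Define a formal change of variables $t\!=\!\cT(u)$ by
$$\big(\cT(u),\mu\big)=(u,\mu)+\!\!\sum_{\ell\ge1,\,2h+\ell\ge2}\!\frac{\la^{2h}}{\ell!}
\int_{\oM_{h,\ell+1}}\!\!\rho_h(a_1,\ldots,a_{\ell})\big|_{\psi'=z}\cdot\cI_{h,\ell+1}(u^{\ell},\mu).$$
The coefficient of $z^ka_1^{k_1}\!\ldots a_{\ell}^{k_{\ell}}$ in~$\rho_h$ is an algebraic class of complex codimension $\sum k_j\!-\!k\!-\!1$. Each monomial in~$u$ therefore appears with only finitely many powers of~$z$, and so $\cT$ can be substituted into any power series. By \eqref{sym_e} and~\eqref{pair_e}, $\cT$ commutes with~$\vs$.

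For $m\!\ge\!2$ and $\al_j\!=\!(k_j,i_j)$, the splitting axiom gives
\begin{equation}\label{FT_e}
\la^2\big(\prt_{\al_1}\!\ldots\prt_{\al_m}\ov F\big)\!\circ\!\cT
=\sum_{g,\ell}\frac{\la^{2g}}{\ell!}\int\prod_{j\in M}\!\psi_j^{k_j}\;
\Xi_{g,M,W}\cdot\cI_{g,\ell+m}(u^{\ell},e_{i_1},\ldots,e_{i_m}),
\end{equation}
where $|W|\!=\!\ell$, up to an overall sign if some of the $e_{i_j}$ are odd. By Theorem~\ref{BSS_thm}, this series has order at most~$m\!-\!2$. The dilaton equation says that the operator
$$\cD=\prt_{11}-\sum_{\al}t_{\al}\prt_{\al}-\la\frac{\prt}{\prt\la}$$
sends $\ov F$ to a constant. This operator is tangent to the real phase space.

\begin{lmm}\label{local_lmm}
Let $f$ be a power series in $\la$ and~$t$ such that $f\!\circ\!\cT$ has order at most~0 and $\cD f\!=\!0$. Then $f$ is a local series in the jets of~$\ov w$, in a unique way. The same holds on the real phase space, with the real jets.
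\end{lmm}

\begin{proof}
Let $\widehat w_k\!=\!\ov w_k$ for $k\!\neq\!1$ and $\widehat w_1\!=\!\ov w_1\!-\!1$. By the string equation, $\widehat w_k$ vanishes at $t\!=\!0$, and its linear part at $\la\!=\!0$ is~$t_k$. Thus,
$$\widehat w_k\!\circ\!\cT=u_k+r_k,$$
where each monomial of~$r_k$ involves~$u$ and has total degree at least~2 in $\la$ and~$u$. By~\eqref{FT_e} with $m\!=\!k\!+\!2$, the series $r_k$ has order at most~$k$. In each total degree, there are finitely many monomials of order at most~$k$. We can therefore solve for $u_k$ by iteration, obtaining a series of order at most~$k$ in the variables~$\widehat w_j$.

It follows that $f\!=\!\sum\la^gP_g$ for unique $P_g$, where $P_g$ is a polynomial of degree at most~$g$ in the jets $\ov w_k$ with $k\!\ge\!1$ over the power series in~$\ov w_0$. Since $[\cD,\prt_{\al}]\!=\!\prt_{\al}$ and $\cD\la\!=\!-\la$, we have $\cD\ov w_k\!=\!k\ov w_k$. The equation $\cD f\!=\!0$ thus says that $P_g$ is homogeneous of degree~$g$. Both substitutions commute with~$\vs$, and so the argument restricts to the real phase space.
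\end{proof}

Applied to $\la^2\prt_{\al}\prt_{\be}\ov F$, this lemma and~\eqref{KM_e} recover the polynomiality of the Dubrovin-Zhang hierarchy.

\section{Real Gromov-Witten theory}
\label{R_sec}

\subsection{Moduli spaces}
\label{RMS_subs}

For $g\!+\!|S|\!\ge\!2$, let $\RM_{g,S}$ be the moduli space of stable connected real curves of genus~$g$ with conjugate pairs of marked points $i^+,i^-$ indexed by $i\!\in\!S$. It is a compact smooth orbifold without boundary. We denote the set of all marked points by~$S^{\pm}$ and the conjugate of $\kappa\!\in\!S^{\pm}$ by~$\ov\kappa$. Forgetting the involution gives a map
$$\fj\!:\RM_{g,S}\lra\oM_{g,S^{\pm}}.$$
The pullbacks of the cotangent classes satisfy $\psi_{\ov\kappa}\!=\!-\psi_{\kappa}$. We write $\psi_i\!=\!\psi_{i^+}$ and assign the weight $\pm a_i$ to~$i^{\pm}$. The product $a_i\psi_i$ can then be computed at either point of the pair. The morphism $\pi_i$ forgetting the $i$-th pair is oriented by the position of~$i^+$, as in \cite[Section~4.1]{GZ2}.

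A \textsf{$\C$-stratum} is a component of the moduli space of real curves with a chosen non-real node. It is immersed in $\RM_{g,S}$, with the complex line of smoothings of this node as its normal bundle. Cutting a curve at the node and at its conjugate leaves one or two \textsf{pieces}. A piece is either a connected real curve or a \textsf{doublet}, i.e.~two connected \textsf{halves} interchanged by the involution. There are four types of $\C$-strata:
\begin{enumerate}[label=(\Roman*),leftmargin=*]
\item one real piece of genus $g\!-\!2$;
\item one doublet with halves of genus $(g\!-\!1)/2$;
\item two real pieces of genera $g_1$ and $g_2$, with $g_1\!+\!g_2\!=\!g\!-\!1$;
\item a doublet with halves of genus $h$ and a real piece of genus $g\!-\!2h$.
\end{enumerate}
In the last case, let $I\!\subset\!S^{\pm}$ be the set of marked points on the half containing the chosen node. Let $J\!\subset\!S$ be the set of pairs on the real piece. The stratum is then
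$$\io_{h,I}\!:\oM_{h,I\sqcup\{e\}}\times\RM_{g-2h,J\sqcup\{e'\}}\lra\RM_{g,S},$$
with $e$ attached to~$e'^+$.

Let $\cI^{\phi}_{g,S}$ be the sum of the real GW-classes of \cite[Section~4.1]{GZ2} over all degrees~$B$, weighted by~$q^B$. It takes values in the cohomology of $\RM_{g,S}$ twisted by the orientation system. The second identity of the {\it Splitting} property in \cite[Section~4.2]{GZ2} reads
\begin{equation}\label{Isplit_e}
\io_{h,I}^*\,\cI^{\phi}_{g,S}(\mu)=\sum_{i,j}g^{ij}\,
\cI_{h,|I|+1}(\mu_I,e_i)\times\cI^{\phi}_{g-2h,J\sqcup\{e'\}}(e_j,\mu_J).
\end{equation}
Here $\mu_{i^+}\!=\!\mu_i$, $\mu_{i^-}\!=\!-\phi^*\mu_i$, and $(g^{ij})$ is the inverse of the matrix of the pairing.

\subsection{The real master relation}
\label{master_subs}

Let $S\!=\!M\!\sqcup\!W$ with $m\!\ge\!1$. A \textsf{real star} is a set $\Gamma$ of tails $(h,I)$, with $I\!\subset\!W^{\pm}$ nonempty and $2h\!+\!|I|\!\ge\!2$, such that the sets $I$ and their conjugates~$\ov I$ are all pairwise disjoint. We do not distinguish between $(h,I)$ and~$(h,\ov I)$. The root is a real curve of genus $g\!-\!2\sum h\!\ge\!0$. It carries the pairs in~$M$, the set $K$ of the remaining weighted pairs, and one pair~$e'$ for each tail; it is automatically stable. The immersion $\io_{\Gamma}$ attaches each tail at~$e'^+$ and its conjugate at~$e'^-$. It is oriented by the smoothing parameters of the former nodes.

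We define the contribution of~$\Gamma$ by~\eqref{contr_e}. Replacing $I$ by~$\ov I$ negates the weights~$a_I$ and the class~$\psi'$, conjugates $\oM_{h,I\sqcup\{e\}}$, and reverses the orientation of~$\io_{\Gamma}$. The part of $\rho_h$ of cohomological degree~$2k$ has degree $k\!+\!1$ in the weights. The total sign is thus $(-1)^{k+1}(-1)^k(-1)\!=\!1$, and so the contribution is well-defined. Let
$$\Th_{g,M,W}\in H^*\big(\RM_{g,S}\big)[a_W]$$
be the sum of the contributions of all real stars. Its part of degree~$d$ has coefficients in~$H^{2d}$.

\begin{thm}\label{master_thm}
If $m\!\ge\!1$, then $\deg\Th_{g,M,W}\le g\!-\!1\!+\!m$.
\end{thm}

For example, let $g\!=\!2$, $m\!=\!1$, and $W\!=\!\{1\}$. The vanishing in degree~3 says that $24\psi_1^3$ is the pushforward of the class of $\{\mathrm{pt}\}\!\times\!\RM_{0,2}$ from $\oM_{1,2}\!\times\!\RM_{0,2}$.

Theorem~\ref{master_thm} is deduced in Section~\ref{masterpf_subs} from the following properties, which are verified in Section~\ref{prop_subs}.
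\begin{enumerate}[label=$\R\arabic*$,leftmargin=*]

\item\label{Rsplit_it} ({\it Splitting}): for a stratum of type~(IV) with $I\!\subset\!W^{\pm}$ and $K\!=\!J\!\cap\!W$,
\begin{equation}\label{Rsplit_e}\begin{split}
\io_{h,I}^*\Th_{g,M,W}={}&\de_h(a_I)\times\Th_{g-2h,M,K\sqcup\{e'\}}(a_K,A_I)\\
&+\Xi_{h,\{e\},I}(a_I)\times\Th_{g-2h,M\sqcup\{e'\},K}(a_K).
\end{split}\end{equation}
The pullback of $\Th_{g,M,W}$ to any other $\C$-stratum is the product of the class~$\Th$ of each real piece and the class~$\Xi$ of one half of the doublet, if there is one. In these factors, the points coming from the nodes are frozen.

\item\label{Rpull_it} ({\it Pullback}): $\Th_{g,M,W\sqcup\{j\}}\big|_{a_j=0}=\pi_j^*\Th_{g,M,W}$.

\item\label{Rdil_it} ({\it Dilaton}): $\displaystyle
\pi_{j*}\frac{\prt\Th_{g,M,W\sqcup\{j\}}}{\prt a_j}\bigg|_{a_j=0}
=2\big(g\!-\!1\!+\!m\!-\!\bE\big)\Th_{g,M,W}$.
\end{enumerate}

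\subsection{Proof of Theorems~\ref{main_thm} and~\ref{tau_thm}}
\label{hier_subs}

Let $\ov\cF$ be the real ancestor potential. It is defined as~$\cF$ is, but by integrating $\psi$-classes against $\cI^{\phi}$ over the spaces~$\RM_{g,\ell}$.

\begin{lmm}\label{anc_lmm}
On the real phase space, $\cF(t)\!-\!\ov\cF(\cS t)$ has degree at most~1 in~$t$.
\end{lmm}

\begin{proof}
The argument of~\cite{KM} applies. The terms with $g\!+\!\ell\!\le\!1$ have degree at most~1, so suppose $g\!+\!\ell\!\ge\!2$. On the moduli space of real maps, let $\ov\psi_i$ be the pullback of the cotangent class from~$\RM_{g,\ell}$. The difference $\psi_i\!-\!\ov\psi_i$ is the virtual divisor on which $i^+$ is the only marked point of a genus~0 subcurve attached at a single node. This subcurve is a half of a doublet, and the node is not real. By the comparisons of orientations in \cite[Section~5.1]{GZ2}, which are taken from~\cite{GZ3}, the virtual class of the divisor splits as in~\eqref{Isplit_e}. An insertion $\psi^{k+1}\ov\psi^{\,l}\mu$ can therefore be replaced by
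$$\psi^k\ov\psi^{\,l+1}\mu+\ov\psi^{\,l}\sum_{i,j}\lr{\tau_k(\mu),e_i}_0\,g^{ij}e_j\,.$$
Iterating this replaces $t(\psi)$ by $(\cS t)(\ov\psi)$ at each pair of marked points.
\end{proof}

\begin{proof}[{\bf\emph{Proof of Theorem~\ref{main_thm}}}]
Let $u$ lie in the real phase space and $\al\!=\!(k,i)$ be real. We claim that, up to the same overall sign as in~\eqref{FT_e},
\begin{equation}\label{RFT_e}
\la\big(\prt_{\al}\ov\cF\big)\!\circ\!\cT
=\sum_{g,\ell}\frac{\la^g}{2^{\ell+1}\ell!}\int_{\RM_{g,\ell+1}}\!\!\!\psi_0^k\;
\Th_{g,\{0\},\{1,\ldots,\ell\}}\cdot\cI^{\phi}_{g,\ell+1}(u^{\ell},e_i).
\end{equation}
Apply \eqref{Isplit_e} to each tail of each real star on the right-hand side. A point $j^-$ on a tail has weight~$-a_j$ and receives the classes~$-\phi^*u_l$. Its insertion is thus $\vs(u)\!=\!u$, the same as that of~$j^+$. A set of $p$ pairs underlies $2^{p-1}$ tails of each genus~$h$, and they contribute equally. Together with the factor~$2^{-p}$, this leaves a factor of~$1/2$ for the corresponding pair~$e'$ of the root. A tail of genus~$h$ adds $2h$ to the genus. Summing over all real stars, we find that every pair of the root other than~$0$ receives the insertion~$\cT(u)/2$. This gives~\eqref{RFT_e}.

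By Theorem~\ref{master_thm} with $m\!=\!1$, the series~\eqref{RFT_e} has order at most~0. Inserting the unit into $\cI^{\phi}$ is the pullback by the forgetful morphism \cite[Section~4.2]{GZ2}. Along with~\eqref{psidil_e} below, this implies that $\cD\ov\cF$ is a constant, and so $\cD(\la\prt_{\al}\ov\cF)\!=\!0$. By Lemma~\ref{local_lmm}, $\la\prt_{\al}\ov\cF$ is a local series in the real jets of~$\ov w$.

By Lemma~\ref{anc_lmm}, $\la\prt_{\al}\cF$ is a finite $\La$-linear combination of the series $\la(\prt_{\be}\ov\cF)\!\circ\!\cS$ with $\be$ real, plus a constant coming from genus~0. The theorem now follows from the second identity in~\eqref{KM_e} and the invertibility of~$\cS$.
\end{proof}

\begin{proof}[{\bf\emph{Proof of Theorem~\ref{tau_thm}}}]
For real~$\al$, the derivative $\prt_{\al}$ is tangent to the real phase space. The Dubrovin-Zhang equations thus make $\la\prt_{\al}$ a derivation of the ring of local series in the real jets. These derivations commute, since such a series is determined by its value on the topological solution.

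Let $*_w$ be the quantum product at~$w$. At $\la\!=\!0$, the $y$-flow is $\prt_yw\!=\!\xi\!*_w\!w_1$. Therefore,
\begin{equation}\label{yjets_e}
\prt_y^kw=(\xi*_w)^kw_k+\big(\hbox{a polynomial in}~w_1,\ldots,w_{k-1}\big)+O(\la^2).
\end{equation}
On the real phase space, $w$ takes values in~$H_-$, while $w_k$ takes values in~$H_-$ for $k$ even and in~$H_+$ for $k$~odd. By $F\!\circ\!\vs\!=\!F$ and~\eqref{pair_e}, the operator $\xi*_w$ interchanges $H_+$ and~$H_-$. It is invertible by assumption. The relations~\eqref{yjets_e} can thus be solved for the real jets, by induction on~$k$ and on the power of~$\la$. So the local series in the real jets are the same as the local series in the $y$-jets of the $H_-$-valued function~$w$.

By Theorem~\ref{main_thm},
$$2\la^2\prt_{\al}\prt_{\be}\log Z=\la^2\prt_{\al}\prt_{\be}F+2\la\prt_{\al}P_{\be}$$
is such a series. In particular, so is each~$v_i$. At $\la\!=\!0$, $v_i$ is a function of~$w$ alone. Its Jacobian at $w\!=\!0$ is the matrix of the nondegenerate pairing $(\xi\!*\!\cdot,\cdot)$ on~$H_-$. Solving for~$w$ order by order in~$\la$, we express every local series through the $y$-jets of~$v$. This defines~$\Om^{\phi}_{\al\be}$. The equations for~$v_i$ and the tau-symmetry $\prt_{\gamma}\Om^{\phi}_{\al\be}\!=\!\pm\prt_{\al}\Om^{\phi}_{\gamma\be}$, with the usual sign for odd variables, hold on the topological solution by the symmetry of the third derivatives of~$\log Z$. They therefore hold identically.
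\end{proof}

\subsection{The projective line}
\label{P1_subs}

We now prove Corollary~\ref{P1_crl}. Write
$$t=\sum(t_k\!+\!s_k\xi)z^k, \qquad w_k=V_k+U_k\xi,$$
so that $x\!=\!t_0$, $y\!=\!s_0$, and $U_0\!=\!\la^2\prt_x^2F$. The real jets are $U_0,V_1,U_2,V_3,\ldots$ Since $L$ has degree~1, the Novikov variable of~$F$ is~$-q^2$.

By \cite{OP,DZ2}, $\exp F$ is a tau function of the Toda hierarchy. In its nonlinear Schr\"odinger form~\cite{CDZ}, this hierarchy contains the equations
\begin{equation}\label{NLS_e}
\la^2\prt_y^2F=-q^2p^+p^-, \qquad
\prt_{s_2}p^{\pm}=\frac{\la^2}6\prt_y^3p^{\pm}-q^2p^+p^-\prt_yp^{\pm},
\end{equation}
where $p^{\pm}\!=\!\exp(F(x\!\pm\!\la)\!-\!F(x))$. On the real phase space, $F\!\circ\!\vs\!=\!F$ gives
$$p^+=p^-=p\equiv\exp\frac12\Big(U_0+\frac{\la^2}{12}U_2+\ldots\Big).$$
This is the exponential in~\eqref{RToda_e}, and the second equation in~\eqref{NLS_e} becomes the modified KdV equation. In particular, $\prt_{s_2}p$ is the $y$-derivative of a local series. By Theorem~\ref{main_thm}, the same is true of $\prt_{s_2}f$, where $f\!=\!\la\prt_y\cF$.

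We first determine the form of~$f$. Assign the degrees $1\!-\!k$, $-k$, $1$, and~$1$ to $t_k$, $s_k$, $\la$, and~$q$. By the dimension formulas, $F$ and $\cF$ have degree~0. The degree of a monomial in a local series is then its exponent of~$q$ plus its number of factors~$V_k$. The series $f$ has degree~1 and involves no negative powers of~$q$. It vanishes at $q\!=\!0$ by the {\it Mapping to Point} property of~\cite{GZ2}. Thus, $f/q$ depends only on the jets~$U_k$.

If $q$ and all $t_k$ are set to zero, then $U_k$ is $s_k$ plus a combination of $s_{k+2},s_{k+4},\ldots$ The real divisor equation in degree~1 therefore gives $\prt f/\prt U_0\!=\!f/2$. With $r\!=\!q\,e^{U_0/2}$, both $f$ and $qp$ are thus of the form $r$ times a local series in $U_2,U_4,\ldots$ with constant coefficients. The leading term of~$f$ is $\pm r/2$, since there is exactly one real genus~0 map of degree~1.

Suppose \eqref{RToda_e} fails. Then
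$$f\mp qp/2=\la^g\varphi+O(\la^{g+1}), \qquad 0\neq\varphi\in r\,\Q[U_2,U_4,\ldots],\quad g\ge2.$$
For the rest of the proof, we use the flows at $\la\!=\!0$. They satisfy
$$\prt_yU_k=V_{k+1},\qquad \prt_yV_k=-\prt_x^{k+1}(r^2), \qquad \prt_{s_2}r=-r^2\prt_yr,$$
with the non-real jets set to zero. By the above, $\prt_{s_2}\varphi$ is a total $y$-derivative. With $r_k\!=\!\prt_y^kr$, \eqref{yjets_e} identifies the rings
$$R\equiv\Q[r^{\pm1}][V_1,U_2,V_3,\ldots]=\Q[r^{\pm1}][r_1,r_2,\ldots].$$
The variational derivative $E\!=\!\de\varphi/\de r$ is homogeneous of degree~$g$ in the~$r_k$ and is annihilated by $\prt_{s_2}\!+\!r^2\prt_y$. This operator annihilates~$r$. It sends $r_k$ with $k\!\ge\!1$ to a negative multiple of $rr_1r_k$ plus a polynomial in $r,r_1,\ldots,r_{k-1}$. Considering the lexicographically highest monomial of~$E$, we find that $E\!=\!0$. Since $g\!\ge\!2$, integration by parts gives $\varphi\!=\!\prt_y\chi$ for some $\chi\!\in\!R$ without constant term.

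The operator $\prt_y$ raises the exponent of~$r$ plus the number of factors~$V_k$ by~1. We can thus take $\chi\!=\!\sum_{j\ge0}r^{-j}\chi_j$, with $\chi_j\!\in\!\Q[V_1,U_2,\ldots]$ of degree~$j$ in the~$V_k$. Let $j$ be the largest index with $\chi_j\!\neq\!0$. The coefficient of $r^{-j}$ in $\varphi$ is zero, and so
$$-\frac j2V_1\chi_j+\sum_{k\ge2}V_{k+1}\frac{\prt\chi_j}{\prt U_k}=0.$$
If $j\!>\!0$, this fails for the part of $\chi_j$ of highest degree in the~$U_k$. If $j\!=\!0$, it forces $\chi_0$ to be constant. This contradiction establishes~\eqref{RToda_e}. The last claim of the corollary follows from the first equation in~\eqref{NLS_e}.

\section{Proof of the real master relation}
\label{pf_sec}

\subsection{Proof of \ref{Rsplit_it}-\ref{Rdil_it}}
\label{prop_subs}

\begin{proof}[{\bf\emph{Proof of~\ref{Rsplit_it}}}]
The fiber product of a $\C$-stratum with~$\io_{\Gamma}$ has three kinds of components. The chosen node can be a node of the root, a node within a tail, or the node attaching a tail. In the last two cases, we represent the tail by the half containing this node. The intersection is transverse in the first two cases. In the third, the excess bundle is a complex line with Chern class $-\psi\!-\!\psi'$.

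A component of the first kind corresponds to a real star on each real piece and a star on one half of the doublet, with the points coming from the nodes frozen. The sum of these contributions is the product of the classes $\Th$ and~$\Xi^{\circ}$ of the pieces.

Suppose the stratum is not as in~\eqref{Rsplit_e}. A half of a doublet then has at least two frozen points, and so $\Xi^{\circ}\!=\!\Xi$. The only other components arise from non-separating nodes within tails. They contribute zero by~\ref{Csplit_it}.

Now suppose the stratum is as in~\eqref{Rsplit_e}. By~\ref{Csplit_it}, the components of the second kind give $\de_h(a_I)$ times the contributions of the real stars on the real piece in which the pair~$e'$, of weight~$A_I$, lies on a tail. The components of the third kind correspond to the real stars on the real piece in which $e'$ lies on the root. They carry the additional factor
$$(-\psi\!-\!\psi')\rho_h(a_I)=\frac{\de_h(a_I)}{1\!-\!A_I\psi'}-\frac{\de_h(a_I)}{1\!+\!A_I\psi}\,.$$
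The first summand completes the first term in~\eqref{Rsplit_e}. The second converts $\Xi^{\circ}$ into~$\Xi$ in the second term. If $I$ is empty, there are no components of the third kind, but then $\de_h\!=\!0$ by~\ref{Cpol_it}.
\end{proof}

We next recall the comparison of cotangent classes. Let $d_{\kappa,j^{\pm}}$ be the class of the stratum $\io_{0,\{\kappa,j^{\pm}\}}$. These strata are sections of~$\pi_j$, and $\psi_{\kappa}$ and~$\psi_j$ vanish on them. Sections with different images are disjoint. As in \cite[Section~4.2]{GZ2},
$$\psi_{\kappa}=\pi_j^*\psi_{\kappa}+d_{\kappa,j^+}+d_{\kappa,j^-}.$$
It follows that
\begin{gather}
\label{psipull_e}
\frac1{1\!-\!a\psi_{\kappa}}=\big(1+a\,d_{\kappa,j^+}+a\,d_{\kappa,j^-}\big)\,
\pi_j^*\frac1{1\!-\!a\psi_{\kappa}}\,,\\
\label{psidil_e}
\pi_{j*}\Big(\psi_j\prod_{i\in S}\psi_i^{k_i}\Big)=2\big(g\!-\!1\!+\!|S|\big)\prod_{i\in S}\psi_i^{k_i}\,.
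\end{gather}
On a tail, let $\pi$ forget a point and $D$ be the divisor where this point meets~$e$. Then
\begin{equation}\label{psipull_e2}
\frac1{1\!+\!A\psi}=(1\!-\!AD)\,\pi^*\frac1{1\!+\!A\psi}\,.
\end{equation}

A real star for $W\!\sqcup\!\{j\}$ may contain a tail $(h,\{j^+\})$ with $h\!\ge\!1$. Its contribution is then divisible by~$a_j^3$ and can be ignored in \ref{Rpull_it} and~\ref{Rdil_it}. Every other real star is obtained from a unique real star~$\Gamma$ for~$W$ in one of three ways:
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item the pair $j$ is added to the root;
\item one of the points $j^{\pm}$ is added to a tail $(h,I)$;
\item a pair $i\!\in\!K$ is replaced by one of the two tails $(0,\{i^+,j^{\pm}\})$.
\end{enumerate}

\begin{proof}[{\bf\emph{Proof of~\ref{Rpull_it}}}]
The pullback of the stratum of~$\Gamma$ by~$\pi_j$ is the sum of the strata of types (a) and~(b), each with multiplicity~1. We compare the integrands at $a_j\!=\!0$ using \ref{Cforg_it}, \eqref{psipull_e}, and~\eqref{psipull_e2}. At a pair $i\!\in\!K$, the pullback has the correction terms with the factors $-a_id_{i^+,j^{\pm}}$. These are the contributions of type~(c). At the node attaching a tail $(h,I)$, it has correction terms with the factor $-A_Id_{e'^+,j^{\pm}}$ from~(a) and with the factor $A_ID$ from~(b). Both are pushed forward from the stratum in which $j^{\pm}$ lies on a rational bridge between the root and the tail. They cancel.
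\end{proof}

\begin{proof}[{\bf\emph{Proof of~\ref{Rdil_it}}}]
Suppose $\Gamma$ has $s$ tails and its root has genus~$g_0$. By~\eqref{psidil_e}, the star of type~(a) gives the contribution of~$\Gamma$ times
$$2\big(g_0\!-\!1\!+\!m\!+\!|K|\!+\!s\big).$$
In (b) and~(c), we represent the new tail by the half containing~$j^+$. The orientation of~$\pi_j$ then agrees with the complex one. The two choices correspond to the two representatives of the old tail or pair, and so they contribute equally.

In~(c), let $b\!=\!a_j$. The factor of the new tail is $-(a_i\!+\!b)/(1\!-\!(a_i\!+\!b)\psi')$. Its derivative at $b\!=\!0$ is the result of applying $-1\!-\!\bE$ to $1/(1\!-\!a_i\psi')$.

In~(b), let $A\!=\!A_I\!+\!b$. By~\ref{Csplit_it}, $\de_h(a_I,b)$ restricts to $\de_h(a_I)$ on~$D$. By \eqref{psipull_e2} and~\ref{Cforg_it},
$$\pi_*\rho_h(a_I,b)=\frac{A^2\,\de_h(a_I)}{(1\!-\!A\psi')(1\!+\!A\psi)}+O(b^2).$$
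Since $\de_h$ is homogeneous of degree~$2h$, the derivative at $b\!=\!0$ is $(2h\!-\!1\!-\!\bE)\rho_h(a_I)$.

Adding these terms and using $g\!=\!g_0\!+\!2\sum h$, we obtain the contribution of~$\Gamma$ acted on by $2(g\!-\!1\!+\!m\!-\!\bE)$.
\end{proof}

\subsection{Proof of Theorem~\ref{master_thm}}
\label{masterpf_subs}

We call a $\C$-stratum \textsf{inessential} if it is of type~(IV) with $h\!=\!0$ and its doublet carries at most one frozen pair. All other $\C$-strata are \textsf{essential}. The inessential strata $\io_{0,T}$ are indexed by the subsets $T\!\subset\!S^{\pm}$ such that
\begin{equation}\label{T_e}
T\!\cap\!\ov T=\emptyset,\quad |T|\ge2,\quad |T\!\cap\!M^{\pm}|\le1,\quad\hbox{and}\quad
T\!\cup\!\ov T\neq S^{\pm}~~\hbox{if}~g\!=\!0.
\end{equation}
Let $d_T\!=\!\io_{0,T*}1$, so that $d_{\ov T}\!=\!-d_T$. By~\ref{Rsplit_it} and the genus~0 case of Theorem~\ref{BSS_thm},
\begin{equation}\label{iness_e}
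\io_{0,T}^*\Th=\begin{cases}
1\!\times\!\Th(a_K,A_T),&\hbox{if}~T\!\subset\!W^{\pm};\\
1\!\times\!\Th(a_K),&\hbox{otherwise};
\end{cases}
\end{equation}
here $K$ is the set of weighted pairs on the real piece. In both cases, the real piece has genus~$g$ and $m$ frozen pairs.

Fix a pair $o\!\in\!W$. For $\kappa,\kappa'\!\in\!W^{\pm}$ in different pairs and distinct $i,j\!\in\!W\!-\!\{o\}$, define
$$\De_{\kappa\kappa'}=\sum_{T\ni\kappa,\kappa'}d_T, \qquad
\eta_{ij}=\De_{i^+j^+}+\De_{i^-j^+}-\De_{o^+j^+}-\De_{o^-j^+}\,,$$
with $T$ as in~\eqref{T_e}.

\begin{lmm}\label{proj_lmm}
Let $r\!=\!g\!+\!1$ and $i_1,\ldots,i_r,j_1,\ldots,j_r\!\in\!W\!-\!\{o\}$ be distinct. The class
$$\Pi=\sum_{\sigma\in\mathbb S_r}\prod_{k=1}^r\eta_{i_kj_{\sigma(k)}}\in H^{2r}\big(\RM_{g,S}\big)$$
is a sum of pushforwards from essential $\C$-strata.
\end{lmm}

\begin{proof}
Call a boundary divisor of $\oM_{g,S^{\pm}}$ inessential if its node cuts off a genus~0 curve with at most one point of~$M^{\pm}$, and essential otherwise. Let $\theta(c)$ be the class in parentheses in~\eqref{theta_e}, with the sum taken over the inessential divisors only. The complement of the essential divisors consists of curves of compact type. By~\eqref{theta_e} and the excision sequence for Chow groups, $\theta(c)^r$ is thus a sum of pushforwards by the gluing maps of essential divisors.

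The fiber product of $\fj$ with a gluing map parametrizes real curves with a chosen node. If this node is not real, the intersection is transverse and covers a $\C$-stratum. If the node is real, its smoothing parameter is real along $\RM_{g,S}$. The intersection is then clean, with an excess bundle of real rank~1, and contributes zero.

A non-real node defines an inessential divisor if and only if it defines an inessential $\C$-stratum. The ``if" part is immediate. For the converse, the node is separating, and so the stratum is of type~(IV). If the genus~0 side with at most one frozen point is the chosen half, we are done. Otherwise, this side consists of the real piece and the other half. It then meets every frozen pair. Thus $g\!=\!0$ and $m\!=\!1$, and every $\C$-stratum is inessential.

It follows that $\fj^*\theta(c)^r$ is a sum of pushforwards from essential $\C$-strata, and
$$\fj^*\theta(c)=\sum_{\kappa\in S^{\pm}}c_{\kappa}^2\psi_{\kappa}-\sum_Tc_T^2\,d_T,
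\qquad\hbox{where}\quad c_T=\sum_{\kappa\in T}c_{\kappa}\,.$$
For integers $b_k,b_l'$, take $c\!=\!c'\!+\!c''$ with
$$c'=\sum_{k=1}^rb_k\big(i_k^+\!+\!i_k^-\!-\!o^+\!-\!o^-\big), \qquad
c''=\sum_{l=1}^rb_l'\big(j_l^+\!-\!j_l^-\big).$$
The first vector is invariant under conjugation and the second is anti-invariant; their supports are disjoint. Since $\psi_{\ov\kappa}\!=\!-\psi_{\kappa}$ and $d_{\ov T}\!=\!-d_T$, only the cross terms survive:
$$\fj^*\theta(c)=-2\sum_Tc_T'c_T''\,d_T=-4\sum_{k,l}b_kb_l'\,\eta_{i_kj_l}\,.$$
The coefficient of $b_1\!\ldots b_rb_1'\!\ldots b_r'$ in the $r$-th power of this class is $(-4)^rr!\,\Pi$.
\end{proof}

We now show that the degree~$d$ part $\Th^{(d)}$ of $\Th_{g,M,W}$ vanishes for all~$W$ whenever $d\!\ge\!g\!+\!m$. The proof is by induction on~$g$, then on~$m$, and then on~$d$.

\medskip\noindent
{\it Step 1: $\Th^{(d)}$ pulls back to zero on every essential $\C$-stratum.}
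Each real piece of such a stratum has at least one frozen pair in each term of~\ref{Rsplit_it}. It has either genus less than~$g$, or genus~$g$ and fewer than $m$ frozen pairs. The inductive assumption thus applies to the real pieces, and Theorem~\ref{BSS_thm} to the doublets. Let $m_1,m_2$ be the numbers of pairs of~$M$ on the two pieces in type~(III), and $m'$ be their number on the doublet in type~(IV). The degree of the pullback is at most
$$\begin{array}{ll}
(g\!-\!2)-1+(m\!+\!2)&\hbox{in type (I)},\\
(g\!-\!1)-2+(m\!+\!2)&\hbox{in type (II)},\\
(g_1\!+\!m_1)+(g_2\!+\!m_2)&\hbox{in type (III)},\\
(2h\!-\!1\!+\!m')+(g\!-\!2h\!+\!m\!-\!m')&\hbox{for the term}~\Xi\!\times\!\Th~\hbox{in type (IV)},\\
2h+(g\!-\!2h\!-\!1\!+\!m)&\hbox{for the term}~\de_h\!\times\!\Th~\hbox{in type (IV)}.
\end{array}$$
Each of these numbers equals $g\!-\!1\!+\!m\!<\!d$. By Lemma~\ref{proj_lmm} and the projection formula,
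\begin{equation}\label{kill_e}\Pi\,\Th^{(d)}=0.\end{equation}

\medskip\noindent
{\it Step 2: $\eta_{ij}$ moves a weight from $i$ to~$j$.}
For distinct $i_1,\ldots,i_d\!\in\!W$, let $[i_1,\ldots,i_d]$ be the coefficient of $a_{i_1}\!\ldots a_{i_d}$ in~$\Th$. Let $i\!=\!i_1$, and suppose $j$ and $o$ are two further weighted pairs. We claim that
\begin{equation}\label{move_e}
\pi_{i*}\big(\eta_{ij}[i,i_2,\ldots,i_d]\big)=2\,[j,i_2,\ldots,i_d].
\end{equation}

Suppose $T$ contains $i^{\pm}$ and~$j^+$. By~\eqref{iness_e}, $\io_{0,T}^*\Th$ depends on $a_i$ and~$a_j$ only through $a_j\!\pm\!a_i$. Therefore,
$$\De_{i^{\pm}j^+}[i,i_2,\ldots,i_d]=\pm\De_{i^{\pm}j^+}[j,i_2,\ldots,i_d].$$
The last bracket is a pullback by~$\pi_i$, by~\ref{Rpull_it}. A generic fiber of~$\pi_i$ meets the strata in $\De_{i^{\pm}j^+}$ once, at the point where $i^{\pm}$ collides with~$j^+$. Since the fiber is oriented by the position of~$i^+$, $\pi_{i*}\De_{i^{\pm}j^+}\!=\!\pm1$. The first two terms of~$\eta_{ij}$ thus give the right-hand side of~\eqref{move_e}.

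It remains to show that the last two terms give zero. By~\ref{Rdil_it},
\begin{equation}\label{push0_e}
\pi_{i*}[i,i_2,\ldots,i_d]=2(g\!+\!m\!-\!d)\,[i_2,\ldots,i_d]=0.
\end{equation}
Indeed, the numerical factor vanishes if $d\!=\!g\!+\!m$, and the bracket vanishes by induction otherwise. Furthermore,
$$\pi_i^*d_T=d_T+d_{T\cup\{i^+\}}+d_{T\cup\{i^-\}}.$$
If $g\!\ge\!1$, every class $\De_{\kappa\kappa'}$ with $\kappa,\kappa'\!\neq\!i^{\pm}$ is therefore a pullback by~$\pi_i$. If $g\!=\!0$, it differs from a pullback by classes $d_T$ such that $T\!\cup\!\ov T$ contains all marked points except~$i^{\pm}$. The real piece of such a stratum varies in the one-dimensional space~$\RM_{0,2}$. By~\eqref{iness_e}, these classes $d_T$ annihilate~$\Th^{(d)}$. In either case, \eqref{push0_e} and the projection formula complete the proof of~\eqref{move_e}.

\medskip\noindent
{\it Step 3: the multilinear coefficients vanish.}
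Since $m\!\ge\!1$, we have $d\!\ge\!r\!=\!g\!+\!1$. Let $i_1,\ldots,i_d,j_1,\ldots,j_r,o$ be distinct weighted pairs. If $r\!>\!1$, then $g\!\ge\!1$, and so $\eta_{i_kj_l}$ is a pullback by $\pi_{i_{k'}}$ whenever $k'\!\neq\!k$. We can thus apply \eqref{move_e} $r$~times to each term of~$\Pi$. Along with~\eqref{kill_e}, this gives
$$0=\pi_{i_r*}\ldots\pi_{i_1*}\big(\Pi\,[i_1,\ldots,i_d]\big)
=r!\,2^r\,[j_1,\ldots,j_r,i_{r+1},\ldots,i_d].$$
The pairs $i_1,\ldots,i_r$ have been forgotten on the right-hand side, and the remaining set of weighted pairs is arbitrary. Every multilinear coefficient of~$\Th^{(d)}$ therefore vanishes whenever $|W|\!>\!d$.

\medskip\noindent
{\it Step 4: all coefficients vanish.}
Let $W$ be arbitrary and $\prod_{i\in W}a_i^{k_i}$ be a monomial of degree~$d$. Add $d$ new weighted pairs, and assign $k_i$ of them to each $i\!\in\!W$. By Step~3, the coefficient of the product of the new weights vanishes. For each $i$ with $k_i\!>\!0$ in turn, pull this coefficient back by $\io_{0,T}$, where $T$ consists of~$i^+$ and the positive points of the pairs assigned to~$i$. By~\eqref{iness_e}, the result is $\prod k_i!$ times the coefficient of $\prod a_i^{k_i}$ in~$\Th_{g,M,W}$, pulled back to the product of $\RM_{g,S}$ with moduli spaces of rational curves. This coefficient thus vanishes, which completes the induction. \qed

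\end{document}
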